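\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\title{Extended backward stochastic Volterra integral equations with diagonal reflection and existence of equilibria for time-inconsistent recursive stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study extended backward stochastic Volterra integral equations with a constraint on the diagonal. They describe the equilibria of time-inconsistent stopping problems. Pure equilibria of such problems can fail to exist, and randomized ones have been constructed in particular models. We prove that a randomized Markov equilibrium exists for every Feller process with an absolutely continuous resolvent. The dimension is arbitrary, the rewards may be recursive, and no sign, monotonicity, ellipticity or smallness condition is imposed. We also give a necessary and sufficient condition for equilibrium, show that discrete-time equilibria accumulate at continuous-time ones, and show that absolute continuity cannot be dropped. For diffusions, we obtain equilibria in the mean when the reward solves a Volterra equation whose generator depends on the martingale integrand and on the initial state.
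\end{abstract}

\noindent\textbf{Keywords:} Extended backward stochastic Volterra integral equation; time-inconsistent stopping; randomized equilibrium; multiplicative functional

\section{Introduction}

Fix a horizon $T>0$ and a diffusion $X$ driven by a Brownian motion $W$. We are concerned with the following system, and with its counterpart for general Markov processes on an infinite horizon:
\begin{equation}\label{REBSVIE}
\begin{cases}
\displaystyle Y(t,s)=G(t,T)+\int_s^T f\bigl(t,r,X_r,Y(r,r),Z(t,r)\bigr)\,dr\\[2mm]
\displaystyle\hspace{2cm}+\int_s^T\bigl(G(t,r)-Y(t,r)\bigr)\,d\Lambda_r-\int_s^TZ(t,r)\,dW_r,\\[2mm]
\displaystyle Y(s,s)\ge G(s,s),\qquad \int_0^T\bigl(Y(s,s)-G(s,s)\bigr)\,d\Lambda_s=0.
\end{cases}
\end{equation}
The generator $f$ and the stopping reward $G$ are given. The unknowns are $(Y,Z)$ and a single nondecreasing process $\Lambda$, common to all $t$. An agent stops with cumulative hazard $\Lambda$, and $Y(t,s)$ is the continuation value at time $s$ as judged by her self of time $t$. The last line says that no self gains by stopping at once and that no self stops against her interest. The system is formal, because $\Lambda$ may be singular and may become infinite. Its precise meaning is given in Sections~\ref{sec:problem} and~\ref{sec:Z}.

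If $\Lambda=0$, the first equation is a Type-I backward stochastic Volterra integral equation (BSVIE). If $d\Lambda_s=n(G(s,s)-Y(s,s))^+ds$, it is an \emph{extended} BSVIE (EBSVIE) in the sense of Wang~\cite{HW} and Hamaguchi~\cite{Ham}. The limit $n\to\infty$ does not behave as it does for a reflected backward stochastic differential equation (BSDE). The term $(G-Y)\,d\Lambda$ vanishes on the diagonal wherever $\Lambda$ acts, so it influences the constraint only through the derivative $\partial_tY$. No comparison principle is available for the system, and the penalized solutions need not be monotone in $n$.

\medskip
The game-theoretic treatment of time inconsistency goes back to Strotz~\cite{Str}; see \cite{BKM} for an account. Much of the continuous-time theory characterizes equilibria without producing one. For control problems with BSVIE costs, Hamaguchi~\cite{Ham} found a necessary and sufficient condition for open-loop equilibria. Hern\'andez--Possama\"i~\cite{HP} and Possama\"i--Rodriguez Polo~\cite{PR} reduced equilibrium problems to infinite systems of BSDEs. Existence for drift control was recently obtained by Wang--Yu--Zhang--Zhou~\cite{WYZZ} through entropy regularization. In these works the agent acts at a finite rate. A stopping decision has no such bound. The equilibrium notions used for stopping fall into two groups.
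\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{Mild equilibria} were introduced by Huang--Nguyen-Huu~\cite{HN}. For a regular diffusion, stopping everywhere is always one, so the question is which to select. Optimal ones are constructed under decreasing impatience in \cite{HZ,HWa}. Under assumptions of the same kind they are also weak equilibria, for Markov chains \cite{BZZ} and one-dimensional diffusions \cite{BWZ}.
\item \emph{Weak equilibria}, studied by Christensen--Lindensj\"o~\cite{CL1,CL2}, also exclude a first-order gain from a short delay. This is the analogue of the spike condition in \cite{Ham}. Tan--Wei--Zhou~\cite{TWZ} showed that a pure weak equilibrium may not exist. Bodnariu--Christensen--Lindensj\"o~\cite{BCL} introduced hazards with a local time component for one-dimensional diffusions, proved a verification theorem, and solved a real option problem with them.
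\end{enumerate}
We know of no existence theorem for weak equilibria that allows a general discount function and a multidimensional diffusion. The reflected BSVIEs of Agram--Djehiche~\cite{AD} address a different question, since there each self chooses her own stopping time.

\medskip
We prove such a theorem. The proof rests on two facts. First, the diagonal of any Markov rule satisfies a time-consistent equation whose source term is bounded independently of the rule. Thus the set of equilibria is described by two inequalities that survive weak limits. Second, the set of \emph{all} Markov randomized stopping rules is compact, in a topology in which rewards converge strongly.

The diagonal equation is the stopping version of an identity used for control in \cite{HP}, and it relies on differentiability in $t$ as in \cite{Ham}. We derive the compactness from classical theorems of Meyer and Mokobodzki. For Brownian motion, compactness results of this type are due to Baxter--Dal Maso--Mosco~\cite{BDM}. D\'ecamps--Gensbittel--Mariotti~\cite{DGM} used compactness of Markov randomized stopping times to construct equilibria in a one-dimensional, time-consistent war of attrition.

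Our results are the following.
\begin{itemize}
\item A randomized Markov equilibrium exists for every Feller process with an absolutely continuous resolvent, and the equilibrium conditions hold at every state (Theorem~\ref{thm:main}). This covers hypoelliptic diffusions, L\'evy processes with densities, and both finite and infinite horizons.
\item A rule is an equilibrium exactly when its value solves an associated ordinary optimal stopping problem (Theorem~\ref{thm:char}).
\item Discrete-time subgame-perfect equilibria converge along subsequences to equilibria (Corollary~\ref{cor:discrete}).
\item Without absolute continuity there may be no equilibrium (Proposition~\ref{prop:counter}).
\item For diffusions, an equilibrium in the mean exists when the generator also depends on $Z$ and on the initial state (Theorem~\ref{thm:Z}).
\end{itemize}
We do not claim uniqueness, and we do not treat rewards of mean-variance type.

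Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:compact} contains the compactness theorem. The stopping problem and the main results are stated in Section~\ref{sec:problem} and proved in Section~\ref{sec:proof}. Section~\ref{sec:Z} treats generators depending on $Z$. The counterexample is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a locally compact separable metric space, and let $X$ be a conservative Feller process on $E$. We realize $X$ on the space of c\`adl\`ag paths, with laws $\PP_x$, shifts $\theta_t$ and the usual filtration $(\mathcal F_t)$. Its semigroup is $(P_t)$ and its resolvent is $(R^\alpha)$. We write $B(E)$ for the bounded universally measurable functions and $\|\cdot\|$ for the supremum norm.

Let $\alpha>0$. A function $\varphi\in B(E)$ is \emph{$\alpha$-supermedian} if $e^{-\alpha t}P_t\varphi\le\varphi$ for all $t$. It is \emph{$\alpha$-excessive} if, in addition, $P_t\varphi\to\varphi$ as $t\downarrow0$. We call $\varphi\in B(E)$ \emph{regular} if $t\mapsto\varphi(X_t)$ is right-continuous $\PP_x$-a.s.\ for every $x$. Bounded excessive functions are regular \cite[Section II.2]{BG}. Hence so is $R^\alpha\varphi$ for every $\varphi\in B(E)$. Uniform limits of regular functions are regular.

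\begin{assum}\label{as:ac}
There is a probability measure $m_0$ such that $R^1(x,\cdot)\ll m_0$ for every $x\in E$.
\end{assum}

This is Meyer's absolute continuity hypothesis. If $X$ has transition densities with respect to a $\sigma$-finite measure, it holds both for $X$ and for the space-time process $(s+t,X_t)$.

Under Assumption~\ref{as:ac}, put $m:=m_0R^1$. The abbreviation ``a.e.''\ on $E$ refers to $m$. If $m(A)=0$, then $R^1\1_A=0$ $m_0$-a.e., so
\[
\E_x\int_0^\infty te^{-t}\1_A(X_t)\,dt=R^1R^1\1_A(x)=0\quad\text{for all }x.
\]
Thus $m(A)=0$ if and only if $X$ spends no time in $A$ from any starting point. This has two consequences.
\begin{itemize}
\item[(P1)] If $\varphi_n\to\varphi$ weakly$^*$ in $L^\infty(m)$, then $R^\alpha\varphi_n\to R^\alpha\varphi$ pointwise. If a bounded sequence converges in $L^1(m)$, then $R^\alpha|\varphi_n-\varphi|\to0$ pointwise.
\item[(P2)] An a.e.\ inequality between regular functions holds everywhere.
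\end{itemize}

\subsection{Markov stopping rules}

\begin{defi}
A \emph{Markov stopping rule}, or simply a \emph{rule}, is a right-continuous adapted process $M$ with values in $[0,1]$ such that $M_{t+s}=M_t\,(M_s\circ\theta_t)$ a.s.\ for all $s,t\ge0$. It is \emph{pure} if it takes values in $\{0,1\}$.
\end{defi}

A rule is thus a multiplicative functional, and it is nonincreasing. Let $\vartheta$ be uniform on $(0,1)$ and independent of $X$, and put $\tau:=\inf\{t:M_t\le\vartheta\}$. Then $\PP_x(\tau>t\mid X)=M_t$. Given $\mathcal F_r$ and $\{\tau>r\}$, the pair $(\tau-r,X_{r+\cdot})$ has the law of $(\tau,X)$ under $\PP_{X_r}$. Stopping times of the filtration enlarged by $\vartheta$ are called \emph{randomized stopping times}. Every reward received at time $\infty$ is zero.

The resolvent of a rule is
\[
S^\alpha\varphi(x):=\E_x\int_0^\infty e^{-\alpha t}M_t\,\varphi(X_t)\,dt .
\]
It satisfies the resolvent equation, and
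\begin{equation}\label{RS}
(R^\alpha-S^\alpha)\varphi(x)=\E_x\int_0^\infty e^{-\alpha t}(1-M_t)\varphi(X_t)\,dt=\E_x\bigl[e^{-\alpha\tau}R^\alpha\varphi(X_\tau)\bigr].
\end{equation}
For $\varphi\ge0$ this function is $\alpha$-supermedian, because $M_t\le M_{t-s}\circ\theta_s$ for $s\le t$. The rule is \emph{exact} if the function is $\alpha$-excessive for all $\alpha>0$ and all $\varphi\ge0$. In that case $S^\alpha\varphi$ is regular for every $\varphi\in B(E)$.

The rule with bounded \emph{hazard rate} $\lambda\ge0$ is $M_t=\exp(-\int_0^t\lambda(X_r)dr)$. It is exact, since
\begin{equation}\label{FK}
(R^\alpha-S^\alpha)\varphi=R^\alpha[\lambda S^\alpha\varphi].
\end{equation}

\subsection{Known results from potential theory}

The first result is due to Meyer~\cite{Mey}; see also \cite[Sections III.2 and III.4]{BG} and \cite[Section 56]{Sh}.

\begin{lemm}\label{lem:Meyer}
Let $(S^\alpha)_{\alpha>0}$ be nonnegative kernels satisfying the resolvent equation. Suppose that $R^\alpha\varphi-S^\alpha\varphi$ is $\alpha$-excessive for all $\alpha>0$ and all nonnegative $\varphi\in B(E)$. Then $(S^\alpha)$ is the resolvent of an exact rule.
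\end{lemm}

The second is a compactness lemma of Mokobodzki; see \cite[Chapter XII]{DM}. We include the short proof.

\begin{lemm}\label{lem:Mok}
Under Assumption~\ref{as:ac}, every uniformly bounded sequence of $\alpha$-supermedian functions has a subsequence that converges in $L^1(m)$ to an $\alpha$-excessive function.
\end{lemm}

\begin{proof}
Pass to a subsequence with $\varphi_n\to\varphi$ weakly$^*$, and put $\varphi^\beta:=\beta R^{\alpha+\beta}\varphi$. The functions $\beta R^{\alpha+\beta}\varphi_n$ increase in $\beta$ and are at most $\varphi_n$. By (P1), they converge pointwise to $\varphi^\beta$. Hence $\varphi^\beta$ increases in $\beta$, $\varphi^\beta\le\liminf_n\varphi_n$ everywhere, and $\varphi^\beta\le\varphi$ a.e.

It follows that $\varphi^\beta=\beta R^\alpha(\varphi-\varphi^\beta)$ is $\alpha$-excessive, and so is $\hat\varphi:=\lim_{\beta\to\infty}\varphi^\beta$. We have $\hat\varphi\le\varphi$ a.e.\ and
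\[
R^1\hat\varphi=\lim_{\beta\to\infty}\beta R^{\alpha+\beta}R^1\varphi=R^1\varphi,
\]
so $\hat\varphi=\varphi$ a.e. Therefore $(\hat\varphi-\varphi_n)^+\to0$ pointwise and $\int(\varphi_n-\hat\varphi)\,dm\to0$. Together these give convergence in $L^1(m)$.
\end{proof}

\section{Compactness of Markov stopping rules}\label{sec:compact}

Under Assumption~\ref{as:ac}, we write $M^n\to M$ if the resolvents satisfy $S^\alpha_n\varphi\to S^\alpha\varphi$ in $L^1(m)$ for all $\alpha>0$ and $\varphi\in B(E)$. The convergence must be strong in $x$, because multiplicativity is a nonlinear property.

\begin{theo}\label{thm:compact}
Under Assumption~\ref{as:ac}, every sequence of rules has a subsequence that converges to an exact rule.
\end{theo}

\begin{proof}
Let $\mathcal C$ be a countable subset of $\{\varphi\in B(E):0\le\varphi\le1\}$ that is dense for the $L^1(m)$ distance. By \eqref{RS}, Lemma~\ref{lem:Mok} and a diagonal argument, we may assume that $S_n^\alpha\varphi$ converges in $L^1(m)$ for all rational $\alpha>0$ and all $\varphi\in\mathcal C$. The bounds
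\[
|S_n^\alpha\varphi|\le R^\alpha|\varphi|,\qquad \|S_n^\alpha\varphi-S_n^\beta\varphi\|\le\frac{|\alpha-\beta|}{\alpha\beta}\|\varphi\|,
\]
together with (P1), extend the convergence to all $\alpha>0$ and $\varphi\in B(E)$.

For $\varphi\ge0$, the limit of $(R^\alpha-S_n^\alpha)\varphi$ has an $\alpha$-excessive version, by Lemma~\ref{lem:Mok}. Thus, for every $\varphi$, the limit of $S_n^\alpha\varphi$ has a regular version $S^\alpha\varphi$, which is unique by (P2). Again by (P2), the map $\varphi\mapsto S^\alpha\varphi(x)$ is linear, and $0\le S^\alpha\varphi\le R^\alpha\varphi$ for $\varphi\ge0$. This domination makes $S^\alpha$ a kernel. By construction, $R^\alpha\varphi-S^\alpha\varphi$ is $\alpha$-excessive for $\varphi\ge0$.

Finally,
\[
|S_n^\alpha S_n^\beta\varphi-S^\alpha S^\beta\varphi|\le R^\alpha|S_n^\beta\varphi-S^\beta\varphi|+|(S_n^\alpha-S^\alpha)S^\beta\varphi|\longrightarrow0\quad\text{in }L^1(m).
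\]
Hence the resolvent equation holds for $(S^\alpha)$ a.e., and by (P2) it holds everywhere. Lemma~\ref{lem:Meyer} provides the limiting rule.
\end{proof}

Next we pass from resolvents to rewards. Let $\mathcal D$ be the space of pairs of continuous maps $F:[0,\infty)\to B(E)$ and $G:[0,\infty)\to C_b(E)$ such that $\int_0^\infty\|F(r)\|dr<\infty$ and $\|G(r)\|\to0$ as $r\to\infty$. For a rule $M$, put
\[
J^M[F,G](x):=\E_x\Bigl[\int_0^\tau F(r,X_r)\,dr+G(\tau,X_\tau)\Bigr].
\]

\begin{lemm}\label{lem:J}
Let $(F,G)\in\mathcal D$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $M$ is exact, then $J^M[F,G]$ is regular.
\item If Assumption~\ref{as:ac} holds and $M^n\to M$, then $J^{M^n}[F,G]\to J^M[F,G]$ in $L^1(m)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both properties are linear in $(F,G)$. They are also preserved under convergence in the norm $\int\|F(r)\|dr+\sup_r\|G(r)\|$, since this norm dominates $\|J^M[F,G]\|$ for every $M$.

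They hold for $(e^{-\alpha r}\varphi,0)$ by definition, and finite sums of such $F$ are dense. By \eqref{RS}, they hold for $(0,e^{-\alpha r}R^\alpha\varphi)$ with $\varphi\in C_0(E)$. Since $R^\alpha C_0(E)$ is dense in $C_0(E)$, the Stone--Weierstrass theorem extends them to all $G\in C_0([0,\infty)\times E)$.

It remains to treat $(0,G)$ when $G(r)=0$ for $r\ge r_0$. Choose compact sets $K_k$ whose interiors increase to $E$, and functions $\chi_k\in C_0(E)$ with $\1_{K_k}\le\chi_k\le1$. Let $T_k$ be the hitting time of $E\setminus K_k$, and put $e_k(x):=\E_xe^{-T_k}$. Then $e_k$ is $1$-excessive, $e_k\downarrow0$, and for every rule
\[
\bigl|J^M[0,G]-J^M[0,G\chi_k]\bigr|\le e^{r_0}\sup_r\|G(r)\|\,e_k .
\]
This proves (ii). The maximal inequality for the supermartingale $e^{-t}e_k(X_t)$ shows that $e_k(X_t)\to0$ locally uniformly in $t$, in probability. This proves (i).
\end{proof}

\section{Time-inconsistent recursive stopping problems}\label{sec:problem}

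A self values a stop at state $x$ after a delay $r$ at $g(r,x)$. Until then she receives the running reward $f(r,x,y)$, where $y$ is the value of the self who is current at that time. A prime denotes the derivative in $r$.

\begin{assum}\label{as:reward}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The map $r\mapsto g(r,\cdot)$ is $C^1$ from $[0,\infty)$ into $C_b(E)$, and $\|g(r)\|+\|g'(r)\|\to0$ as $r\to\infty$.
\item The map $r\mapsto f(r,\cdot,\cdot)$ is $C^1$ into the space of bounded functions on $E\times\R$ that are Borel in $x$ and continuous in $y$. Moreover, $\int_0^\infty(\|f(r)\|+\|f'(r)\|)\,dr<\infty$.
\end{enumerate}
\end{assum}

The basic example is $g(r,x)=D(r)g_0(x)$, where $g_0\in C_b(E)$ and $D$ is any $C^1$ discount function with $D(0)=1$ and $D,D'\to0$.

Given a rule $M$ and $V\in B(E)$, put $F(r,x):=f(r,x,V(x))$ and
\begin{equation}\label{uw}
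u(a,\cdot):=J^M[F(a+\cdot),g(a+\cdot)],\qquad w:=J^M[F',g'].
\end{equation}
Thus $u(a,x)$ is the value at $x$ for the self who was current $a$ units of time earlier, and $w=\partial_au(0,\cdot)$. We call $(M,V)$ \emph{consistent} if $V=u(0,\cdot)$. This is the Volterra equation for the recursive reward. In the notation of \eqref{REBSVIE}, $Y(t,s)=u(s-t,X_s)$ and $M=e^{-\Lambda}$.

Write $F_0:=F(0,\cdot)$ and $g_0:=g(0,\cdot)$. The gain from waiting for a time $\ep$ and then returning to the rule is
\[
\Delta_\ep(x):=\E_x\Bigl[\int_0^\ep F(r,X_r)\,dr+u(\ep,X_\ep)\Bigr]-V(x).
\]

\begin{defi}\label{def:eq}
A consistent pair $(M,V)$ with $M$ exact is an \emph{equilibrium} if the following hold.
\begin{itemize}
\item[(E1)] $V(x)\ge g_0(x)$ for every $x\in E$.
\item[(E2)] $\limsup_{\ep\downarrow0}\Delta_\ep(x)/\ep\le0$ for every $x\in E$.
\item[(E3)] There is a constant $C$ such that $\Delta_\ep(x)\le C\ep$ for all $x\in E$ and $\ep\in(0,1]$.
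\end{itemize}
\end{defi}

\begin{rem}\label{rem:def}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Conditions (E1) and (E2) define a weak equilibrium. Exactness and (E3) are additional requirements, so they strengthen the existence theorem. Without (E3), the selves in a time interval $[t_1,t_2)$ could all stop while a much larger value is available at $t_2$.
\item In $\Delta_\ep$, the values entering $f$ are kept at $V$. If $f$ is Lipschitz in $y$, one may instead recompute them inside the window, as in \cite{Ham}. The recomputed value at time $r$ is $P_{\ep-r}V(X_r)+O(\ep)$. Since $V$ is regular, $\Delta_\ep$ then changes by $O(\ep)$ uniformly and by $o(\ep)$ at each $x$. The definition is unaffected.
\item Finite horizons are included. Use the space-time process. Subtract from the stopping reward its conditional expected value at $T$, which changes no comparison, and shift the argument $y$ accordingly. Then set all rewards to zero after $T$.
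\end{enumerate}
\end{rem}

Randomization is needed even in the simplest case.

\begin{exam}
Let $E$ be a point, $D(r)=(1+r)^{-2}$, $g=-D$ and $f=-cD$ with $1<c<2$. Stopping at once gives $\Delta_\ep=(2-c)\ep+o(\ep)$, which violates (E2). Never stopping gives $V=-c<-1$, which violates (E1). So there is no pure equilibrium.
\end{exam}

We now state the main result.

\begin{theo}\label{thm:main}
Under Assumptions~\ref{as:ac} and~\ref{as:reward}, there exists an equilibrium.
\end{theo}

Equilibria admit a characterization that does not need Assumption~\ref{as:ac}. For a consistent pair, define
\begin{equation}\label{ell}
\ell:=F_0+w+V .
\end{equation}

\begin{theo}\label{thm:char}
Let Assumption~\ref{as:reward} hold, and let $(M,V)$ be consistent with $M$ exact. The following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $(M,V)$ is an equilibrium.
\item $V\ge g_0$, and $V-R^1\ell$ is $1$-excessive.
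\item For every $x$,
\[
V(x)=\sup_\eta\E_x\Bigl[\int_0^\eta e^{-r}\ell(X_r)\,dr+e^{-\eta}g_0(X_\eta)\Bigr],
\]
where $\eta$ ranges over randomized stopping times.
\end{enumerate}
In this case $\tau$ is optimal in \emph{(c)}, $V(X_\tau)=g_0(X_\tau)$ a.s.\ on $\{\tau<\infty\}$, and
\begin{equation}\label{N}
N_t:=V(X_t)+\int_0^t(F_0+w)(X_r)\,dr
\end{equation}
is a right-continuous supermartingale under every $\PP_x$.
\end{theo}

The identity $V(X_\tau)=g_0(X_\tau)$ is the last condition in \eqref{REBSVIE}. Under exponential discounting at rate $\delta$ we have $w=-\delta V$, and the theorem says that the equilibria are precisely the optimal exact rules.

Some definitions in the literature allow randomized deviations, or use exit times from small balls as windows \cite{CL2,BCL}. The next statement covers these for uniformly elliptic diffusions, and it covers deterministic windows in general.

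\begin{cor}\label{cor:dev}
Let $(M,V)$ be an equilibrium, let $x\in E$, and let $\eta$ be a randomized stopping time. Let $\sigma_k$ be stopping times with $0<\E_x\sigma_k\to0$ and $\E_x\sigma_k^2\le C(\E_x\sigma_k)^2$. Then
\[
\limsup_{k\to\infty}\frac{\E_x\bigl[\int_0^{\eta\wedge\sigma_k}F(r,X_r)dr+g(\eta,X_\eta)\1_{\{\eta<\sigma_k\}}+u(\sigma_k,X_{\sigma_k})\1_{\{\eta\ge\sigma_k\}}\bigr]-V(x)}{\E_x\sigma_k}\le0 .
\]
\end{cor}

Next, suppose that $X$ is a space-time process. Given $\delta>0$, call a state a \emph{grid state} if its time coordinate lies in $\delta\mathbb Z$. A \emph{$\delta$-equilibrium} is a consistent pair that stops only at grid states and satisfies $V\ge g_0$ and $\Delta_\delta\le0$ at every grid state. These are the Markov subgame-perfect equilibria of the discrete-time game. If the horizon is finite and $f$ does not depend on $y$, backward induction gives a pure one.

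\begin{cor}\label{cor:discrete}
Let Assumptions~\ref{as:ac} and~\ref{as:reward} hold, and let $(M^n,V_n)$ be $\delta_n$-equilibria with $\delta_n\to0$. Along a subsequence, $M^n\to M$ and $V_n\to V$ in $L^1(m)$, where $(M,V)$ is an equilibrium.
\end{cor}

Finally, Assumption~\ref{as:ac} cannot be removed from Theorem~\ref{thm:main}.

\begin{prop}\label{prop:counter}
There are a Feller process on a compact space and rewards satisfying Assumption~\ref{as:reward}, with $f$ independent of $y$, for which no equilibrium exists.
\end{prop}

\section{Proof of the main results: Penalization}\label{sec:proof}

Assumption~\ref{as:reward} is in force throughout this section. The functions $u$ and $w$ of \eqref{uw} are bounded by a constant independent of $M$ and $V$. Moreover,
\begin{equation}\label{expand}
\|u(a,\cdot)-u(0,\cdot)-aw\|\le a\rho(a),
\end{equation}
where
\[
\rho(a):=\sup_{0\le b\le a}\Bigl\{\int_0^\infty\|f'(b+r)-f'(r)\|\,dr+\sup_r\|g'(b+r)-g'(r)\|\Bigr\}.
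\]
The function $\rho$ is bounded and tends to zero as $a\downarrow0$.

\subsection{The diagonal equation}

\begin{lemm}\label{lem:diag}
For every rule $M$ and every $V\in B(E)$, the function $u_0:=u(0,\cdot)$ satisfies
\begin{equation}\label{diag}
u_0(x)=\E_x\Bigl[\int_0^\tau e^{-r}(F_0+w+u_0)(X_r)\,dr+e^{-\tau}g_0(X_\tau)\Bigr].
\end{equation}
\end{lemm}

\begin{proof}
For $0\le r\le\tau$, the reward realized by the self of time $r$ is
\[
\Pi_r:=\int_r^\tau F(s-r,X_s)\,ds+g(\tau-r,X_\tau).
\]
Define $\Pi'_r$ in the same way with $(F',g')$ in place of $(F,g)$. By Fubini's theorem, $r\mapsto\Pi_r$ is absolutely continuous with derivative $-F_0(X_r)-\Pi'_r$. It is bounded, and $\Pi_\tau=g_0(X_\tau)$ when $\tau<\infty$. Hence
\begin{equation}\label{pathwise}
\Pi_0=\int_0^\tau e^{-r}\bigl(F_0(X_r)+\Pi'_r+\Pi_r\bigr)\,dr+e^{-\tau}g_0(X_\tau).
\end{equation}
Given $\mathcal F_r$ and $\{\tau>r\}$, the means of $\Pi_r$ and $\Pi'_r$ are $u_0(X_r)$ and $w(X_r)$. Taking expectations proves \eqref{diag}.
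\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:J}, the functions $V$, $w$ and $\varphi:=V-R^1\ell$ are regular. From \eqref{expand} and the definition of $\varphi$,
\begin{align*}
\Delta_\ep&=P_\ep V-V+\ep P_\ep w+\int_0^\ep P_rF_0\,dr+o(\ep),\\
e^{-\ep}P_\ep\varphi-\varphi&=P_\ep V-V-\ep P_\ep V+\int_0^\ep P_r\ell\,dr+o(\ep),
\end{align*}
with remainders uniform in $x$. The difference of the left sides is therefore
\[
\ep P_\ep(w+V)-\int_0^\ep P_r(w+V)\,dr+o(\ep).
\]
This is $O(\ep)$ uniformly in $x$. By regularity, it is $o(\ep)$ at each $x$. Put $h_\ep:=(e^{-\ep}P_\ep\varphi-\varphi)/\ep$. Then (E2) and (E3) hold if and only if
\begin{equation}\label{h}
\limsup_{\ep\downarrow0}h_\ep\le0\ \text{ pointwise}\qquad\text{and}\qquad\sup_{x,\,\ep\le1}h_\ep(x)<\infty .
\end{equation}
If $\varphi$ is $1$-excessive, then \eqref{h} holds. Conversely, \eqref{h} and Fatou's lemma give
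\[
e^{-t}P_t\varphi-\varphi=\lim_{\ep\downarrow0}\frac1\ep\Bigl(\int_t^{t+\ep}-\int_0^\ep\Bigr)e^{-r}P_r\varphi\,dr=\lim_{\ep\downarrow0}\int_0^te^{-r}P_rh_\ep\,dr\le0 .
\]
As $\varphi$ is regular, it is $1$-excessive. Thus (a) and (b) are equivalent.

Assume (b). Then
\[
\tilde N_t:=e^{-t}V(X_t)+\int_0^te^{-r}\ell(X_r)\,dr
\]
is a bounded right-continuous supermartingale. By optional stopping and $V\ge g_0$, the function $V$ dominates every payoff in (c). By \eqref{diag}, $\tau$ attains it. This proves (c), and equality forces $V(X_\tau)=g_0(X_\tau)$ on $\{\tau<\infty\}$. Since $dN_t=e^t\,d\tilde N_t$, the process $N$ is also a supermartingale.

Assume (c). The choice $\eta=0$ gives $V\ge g_0$. Waiting until $t$ and then following $M$ gives, by \eqref{diag},
\[
V\ge\int_0^te^{-r}P_r\ell\,dr+e^{-t}P_tV .
\]
This says that $e^{-t}P_t\varphi\le\varphi$, and (b) follows.
\end{proof}

\subsection{Passage to the limit}

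\begin{prop}\label{prop:closure}
Let Assumption~\ref{as:ac} hold. Let $(M^n,V_n)$ be consistent pairs, and define $\ell_n$ by \eqref{ell}. Suppose that each $V_n-R^1\ell_n$ is $1$-supermedian and that $(g_0-V_n)^+\to0$ in $L^1(m)$. Then, along a subsequence, $M^n\to M$ and $V_n\to V$ in $L^1(m)$, where $(M,V)$ is an equilibrium.
\end{prop}

\begin{proof}
The functions $V_n$ and $\ell_n$ are uniformly bounded. By Theorem~\ref{thm:compact} and Lemma~\ref{lem:Mok}, we may assume that
\begin{itemize}
\item $M^n\to M$, where $M$ is exact;
\item $\ell_n\to\bar\ell$ weakly$^*$ in $L^\infty(m)$;
\item $V_n-R^1\ell_n\to\varphi$ in $L^1(m)$, where $\varphi$ is $1$-excessive.
\end{itemize}
Put $V:=R^1\bar\ell+\varphi$. This function is regular. By (P1), $V_n\to V$ in $L^1(m)$, and we may assume that the convergence holds a.e. Then $V\ge g_0$ a.e., and hence everywhere by (P2).

Let $F_n$ and $F$ be the running rewards associated with $V_n$ and $V$. For every $x$, we have $V_n(X_r)\to V(X_r)$ for $dr\otimes\PP_x$-almost all points. Dominated convergence gives
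\[
\bigl|J^{M^n}[F_n,g]-J^{M^n}[F,g]\bigr|(x)\le\E_x\int_0^\infty|F_n-F|(r,X_r)\,dr\longrightarrow0 .
\]
By Lemma~\ref{lem:J}(ii), $V_n=J^{M^n}[F_n,g]\to J^M[F,g]$ in $L^1(m)$. So $V=J^M[F,g]$ a.e. Both sides are regular, so they agree everywhere, and $(M,V)$ is consistent.

The same argument with $(F',g')$ gives $w_n\to w$ in $L^1(m)$. Also $F_n(0,\cdot)\to F_0$ a.e. Hence $\bar\ell=\ell$ a.e., and $V-R^1\ell=\varphi$ is $1$-excessive. This is condition (b) of Theorem~\ref{thm:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C_0:=\int_0^\infty\|f(r)\|dr+\sup_r\|g(r)\|$ and $\mathcal K:=\{v\in L^1(m):|v|\le C_0\}$. Fix $n\in\mathbb N$. For $v\in\mathcal K$, let $M$ be the rule with hazard rate $\lambda:=n(g_0-v)^+$, and define
\[
\Gamma v(x):=\E_x\int_0^\infty M_r\bigl[f(r,X_r,v(X_r))+\lambda(X_r)g(r,X_r)\bigr]\,dr .
\]
This is the function $u_0$ of Lemma~\ref{lem:diag} for the pair $(M,v)$. At every $x$ it depends only on the class of $v$, and $|\Gamma v|\le C_0$.

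The map $\Gamma:\mathcal K\to\mathcal K$ is continuous. Indeed, if $v_k\to v$ a.e., dominated convergence applies to the integral over $[0,r_0]$. The remaining part is at most $\int_{r_0}^\infty\|f(r)\|dr+\sup_{r\ge r_0}\|g(r)\|$, uniformly in $k$.

By \eqref{diag}, $\Gamma v=S^1[F_0+w+\Gamma v+\lambda g_0]$. By \eqref{FK}, this is the same as
\begin{equation}\label{pen}
\Gamma v=R^1\bigl[F_0+w+\Gamma v+\lambda(g_0-\Gamma v)\bigr].
\end{equation}
The bracket is bounded uniformly in $v\in\mathcal K$. By weak$^*$ compactness and (P1), $\Gamma(\mathcal K)$ is relatively compact in $L^1(m)$. Schauder's theorem gives a fixed point. Let $V_n$ be its image under $\Gamma$, which is defined everywhere, and let $M^n$ be the corresponding rule.

The pair $(M^n,V_n)$ is consistent, and \eqref{pen} becomes
\[
V_n-R^1\ell_n=nR^1\bigl[((g_0-V_n)^+)^2\bigr].
\]
The right side is $1$-excessive. The left side is bounded uniformly in $n$. Integrating against $m_0$, we get $\int((g_0-V_n)^+)^2dm\le C/n$. Proposition~\ref{prop:closure} now gives an equilibrium.
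\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:dev}]
Write $\sigma=\sigma_k$. We use the inequalities
\[
g(\eta,\cdot)\le V+C\eta,\qquad F(r,\cdot)\le F_0+C(r\wedge1),\qquad \E_xN_{\eta\wedge\sigma}\le V(x),
\]
together with \eqref{expand}. They bound the numerator by
\[
\E_x\Bigl[\sigma w(X_\sigma)\1_{\{\eta\ge\sigma\}}-\int_0^{\eta\wedge\sigma}w(X_r)dr+C\eta\1_{\{\eta<\sigma\}}+\sigma\rho(\sigma)+C\sigma(\sigma\wedge1)\Bigr]\le C\,\E_x[\sigma\,\Xi_k],
\]
where
\[
\Xi_k:=\1_{\{0<\eta<\sigma\}}+\sup_{r\le\sigma}|w(X_r)-w(x)|+\rho(\sigma)+\sigma\wedge1 .
\]
The variables $\Xi_k$ are bounded. They tend to zero in probability, because $\eta$ is fixed and $w$ is regular. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Consider a $\delta$-equilibrium. Let $\sigma=\sigma(x)\in(0,\delta]$ be the deterministic time from $x$ to the next grid state. Apply the computation \eqref{pathwise}, over $[0,\sigma]$, to the plan that waits until $\sigma$ and then follows $M$. For $0<r\le\sigma$ this plan agrees with the rule restarted at $X_r$. Hence
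\[
V(x)+\Delta_\sigma(x)=\E_x\Bigl[\int_0^\sigma e^{-r}\ell(X_r)\,dr+e^{-\sigma}V(X_\sigma)\Bigr].
\]
Now $\Delta_\sigma(x)=0$ off the grid, and $\Delta_\sigma(x)\le0$ on it. So $\varphi:=V-R^1\ell$ satisfies $\varphi(x)\ge e^{-\sigma}P_\sigma\varphi(x)$, with equality off the grid. It follows that $e^{-t}P_t\varphi(x)\le\varphi(x)$ for $t\le\sigma(x)$, and by iteration for all $t$.

Moreover, $V(x)\ge P_\sigma g_0(x)-C\delta$, because $V\ge g_0$ on the grid. Thus $(g_0-V_n)^+\to0$ pointwise, and Proposition~\ref{prop:closure} applies.
\end{proof}

\section{Generators depending on $Z$ and on the initial state}\label{sec:Z}

We return to \eqref{REBSVIE}. Let $W$ be a Brownian motion with its augmented filtration, and let
\[
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s\quad\text{in }\R^k,
\]
where $b$ and $\sigma$ are bounded and Lipschitz. Assume that $X$ has transition densities with respect to Lebesgue measure. We apply Sections~\ref{sec:prelim} and~\ref{sec:compact} to the space-time process. A self is now labelled by her initial time and state, $i=(t,\xi)\in[0,T]\times\R^k$.

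\begin{assum}\label{as:Z}
The function $f(i,s,x,y,z)$ is Borel and $L$-Lipschitz in $(y,z)$, and $|f(i,s,x,0,0)|\le L$. There is a bounded modulus of continuity $\rho$ such that $\|f(i,\cdot)-f(i',\cdot)\|\le\rho(|i-i'|)$.
\end{assum}

No differentiability in $i$ is required. We take the stopping reward to be zero. Subtracting $G$ from $Y$ reduces to this case any reward $G(i,s,x)$ that is $C^{1,2}$ in $(s,x)$, provided that $G$ and these derivatives are bounded and uniformly continuous in $i$, uniformly in $(s,x)$.

For a rule $M$, put
\[
SF(s,x):=\E_{s,x}\int_s^TM_{r-s}F(r,X_r)\,dr .
\]
A \emph{value} of $M$ is a family of Borel functions $(u^i,z^i)$, with $u^i$ uniformly bounded and diagonal $V(s,x):=u^{(s,x)}(s,x)$, such that for all $i$ and $(s,x)$:
\begin{equation}\label{value}
\begin{gathered}
u^i=S\bigl[f(i,\cdot,V,z^i)\bigr],\\
r\mapsto u^i(r,X_r)-\int_s^rz^i(r',X_{r'})\,dW_{r'}\ \text{ has finite variation }\PP_{s,x}\text{-a.s.}
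\end{gathered}
\end{equation}
For $M\equiv1$, this is the Type-I BSVIE that defines recursive costs in \cite{Ham}, with the initial state as an additional parameter.

For $i=(t,\xi)$, let $\hat Y$ solve under $\PP_{t,\xi}$ the BSDE
\[
\hat Y_r=u^i(t+\ep,X_{t+\ep})+\int_r^{t+\ep}f\bigl(i,r',X_{r'},V(r',X_{r'}),\hat Z_{r'}\bigr)\,dr'-\int_r^{t+\ep}\hat Z_{r'}\,dW_{r'} .
\]
The gain from waiting is $\Delta_\ep(t,\xi):=\hat Y_t-V(t,\xi)$.

\begin{theo}\label{thm:Z}
Under Assumption~\ref{as:Z}, there are an exact rule and a value of it such that $V\ge0$ everywhere and
\begin{equation}\label{mean}
\lim_{\ep\downarrow0}\frac1\ep\,\E_{s,x}\int_s^{T-\ep}\Delta_\ep(t,X_t)^+\,dt=0\qquad\text{for all }(s,x)\in[0,T)\times\R^k .
\end{equation}
\end{theo}

Thus (E1) holds everywhere, and (E2) holds in the mean along the path from every starting point.

\begin{proof}
Constants $C$ do not depend on $n$, $i$ or $(s,x)$.

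\emph{Step 1: the penalized EBSVIE.} For a bounded Borel function $v$, consider the BSDE on $[s,T]$ with terminal value zero and generator
\[
f(i,r,X_r,v(r,X_r),z)-n\,v(r,X_r)^-\,y .
\]
Its solution has the form $(u^i,z^i)(r,X_r)$ with Borel functions $u^i,z^i$ \cite[Theorem 4.1]{EPQ}. It is uniformly continuous in $i$, so $\Gamma v(s,x):=u^{(s,x)}(s,x)$ is Borel.

Linearization in $z$ shows that $\Gamma$ preserves the bound $\|v(s,\cdot)\|\le e^{L(T-s)}-1$. On the set of such $v$, it also gives
\[
\|(\Gamma v-\Gamma v')(s,\cdot)\|\le(L+nC)\int_s^T\|(v-v')(r,\cdot)\|\,dr .
\]
Picard iteration yields a fixed point $V_n$, with associated functions $(u^i_n,z^i_n)$. Put $\lambda_n:=nV_n^-$ and $F_n^i:=f(i,\cdot,V_n,z_n^i)$, and let $M^n$ be the rule with hazard rate $\lambda_n$. Variation of constants gives $u_n^i=S_nF_n^i$.

\emph{Step 2: estimates.} We have $|u_n^i|\le C$. Since $\lambda_n\ge0$, It\^o's formula for $(u_n^i)^2$ gives
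\begin{equation}\label{L2}
\E_{s,x}\int_s^T\bigl(|z_n^i|^2+|F_n^i|^2\bigr)(r,X_r)\,dr\le C .
\end{equation}
Let $(\kappa_n,\zeta_n)(r,X_r)$ solve the BSDE with terminal value zero and generator $1+L|z|-\lambda_ny$. Then $0\le\kappa_n\le T$, and $\zeta_n$ satisfies the same $L^2$ bound. This generator, apart from its constant term, is positively homogeneous. The comparison theorem therefore gives
\begin{equation}\label{kappa}
|u_n^i|\le C\kappa_n,\qquad|u_n^i-u_n^{i'}|\le\rho(|i-i'|)\,\kappa_n .
\end{equation}
Put $A_n:=\int_s^T(\lambda_n\kappa_n)(r,X_r)\,dr$. The equation for $\kappa_n$ shows that $\E_{s,x}A_n\le C$ for all $(s,x)$. By the Markov property and Kac's moment formula,
\begin{equation}\label{A}
\E_{s,x}A_n^4\le C .
\end{equation}
In particular, $n\,\E_{s,x}\int_s^T(V_n^-)^2(r,X_r)\,dr\le C$.

\emph{Step 3: the limit.} By Theorem~\ref{thm:compact}, we may assume that $M^n\to M$ with $M$ exact. All convergence statements below refer to the strip $0\le s\le T$.

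There we have $S_nF=e^{-s}S_n^1[e^sF]$, with $F$ extended by zero. Hence \eqref{RS}, Lemma~\ref{lem:Mok} and (P1) show that $(S_nF_n)$ is relatively compact in $L^1(m)$ whenever $(F_n)$ is uniformly bounded. By \eqref{L2}, truncating $F_n^i$ at level $K$ changes $S_nF_n^i$ by at most $C/K$. So $(u_n^i)_n$ is relatively compact in $L^1(m)$ for each $i$.

By \eqref{kappa} and a diagonal argument, along a subsequence $u_n^i$ converges for all $i$. The convergence is locally uniform in $i$, in the sense that the supremum over a compact set of labels tends to zero in $L^1(m)$. In particular, $V_n$ converges in $L^1(m)$ to some $\bar V$, and $\bar V\ge0$ a.e.

We next show that $z_n^i$ converges in measure, by the truncation argument of Boccardo--Murat~\cite{BM}. Let $\psi(0)=\psi'(0)=0$ and $\psi''=\1_{(-\delta,\delta)}$, so that $|\psi'|\le\delta$. By \eqref{L2}--\eqref{A}, the drift of $u_n^i(r,X_r)$ has expected total variation at most $C$. It\^o's formula for $\psi(u_n^i-u_l^i)$, whose terminal value is zero, gives
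\[
\E_{s,x}\int_s^T\bigl(\1_{\{|u_n^i-u_l^i|<\delta\}}|z_n^i-z_l^i|^2\bigr)(r,X_r)\,dr\le C\delta .
\]
Let $n,l\to\infty$ and then $\delta\to0$. This shows that $z_n^i$ is Cauchy in $m$-measure. Call its limit $z^i$.

Put $F^i:=f(i,\cdot,\bar V,z^i)$. By \eqref{L2}, $F_n^i\to F^i$ in $L^1(dr\otimes\PP_{s,x})$ for every $(s,x)$, and $(z^i,F^i)$ also satisfies \eqref{L2}. Truncating once more and using $M^n\to M$, we get $u_n^i\to u^i:=SF^i$ in $L^1(m)$.

Each $u^i$ is a uniform limit of regular functions, so it is regular. By (P2), the bounds $|u^i|\le C$ and $|u^i-u^{i'}|\le T\rho(|i-i'|)$ hold everywhere. Since paths are continuous, the diagonal $V$ is regular too. It equals $\bar V$ a.e. Hence $V\ge0$ everywhere, and the first line of \eqref{value} holds.

For the second line, fix $(s,x)$. The processes $u_n^i(r,X_r)-\int_s^rz_n^i\,dW$ have expected total variation at most $C$. By \eqref{L2} and Mazur's lemma, suitable convex combinations of the $z_n^i$ converge to $z^i$ in $L^2(dr\otimes\PP_{s,x})$. Along a subsequence, the same combinations of these processes converge a.s., for almost every $r$, to $u^i(r,X_r)-\int_s^rz^i\,dW$. This limit is right-continuous, so it has finite variation by Fatou's lemma.

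\emph{Step 4: the gain from waiting.} Let $\Delta_\ep^n$ be the gain for $(M^n,u_n)$, and let $i=(t,\xi)$. On $[t,t+\ep]$, the equations for $\hat Y$ and $u_n^i$ differ only by the term $\lambda_nu_n^i$. Linearization gives
\[
\Delta_\ep^n(t,\xi)=\E_{t,\xi}\Bigl[\mathcal E\int_t^{t+\ep}(\lambda_nu_n^i)(r,X_r)\,dr\Bigr],
\]
where $\mathcal E$ is a Girsanov density with $\E_{t,\xi}(\mathcal E-1)^2\le C\ep$. Since $\lambda_nV_n\le0$, we have $\lambda_nu_n^i\le\lambda_n(u_n^i-V_n)$. By \eqref{kappa}, the integral is therefore at most
\[
B_t:=\int_t^{t+\ep}\rho\bigl(\ep+|X_r-X_t|\bigr)\,(\lambda_n\kappa_n)(r,X_r)\,dr .
\]
Thus
\[
\Delta_\ep^n(t,\xi)^+\le\E_{t,\xi}B_t+C\sqrt\ep\,\bigl(\E_{t,\xi}B_t^2\bigr)^{1/2}.
\]
Under $\PP_{s,x}$, let $\rho_\ep$ be the supremum of $\rho(\ep+|X_r-X_t|)$ over $r,t\in[s,T]$ with $|r-t|\le\ep$. Then $B_t\le\rho_\ep A_n$ and $\int_s^{T-\ep}B_t\,dt\le\ep\rho_\ep A_n$. The Markov property, the Cauchy--Schwarz inequality and \eqref{A} yield
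\begin{equation}\label{gain}
\E_{s,x}\int_s^{T-\ep}\Delta_\ep^n(t,X_t)^+\,dt\le C\ep\,\bigl(\E_{s,x}[\rho_\ep^2A_n^2]\bigr)^{1/2}\le C\ep\,\bigl(\E_{s,x}\rho_\ep^4\bigr)^{1/4}.
\end{equation}

For fixed $\ep$, the stability estimate for BSDEs bounds $|\Delta_\ep^n-\Delta_\ep|(t,\xi)$ by
\[
|V_n-V|(t,\xi)+C\Bigl(\E_{t,\xi}\Bigl[|u_n^i-u^i|^2(t+\ep,X_{t+\ep})+\int_t^{t+\ep}|V_n-V|^2(r,X_r)\,dr\Bigr]\Bigr)^{1/2}.
\]
By (P1) and the locally uniform convergence in $i$, this tends to zero when integrated along $(t,X_t)$. Hence \eqref{gain} also holds for $\Delta_\ep$. Since $\rho_\ep$ is bounded and tends to zero a.s., \eqref{mean} follows.
\end{proof}

\appendix
\section{Appendix}\label{app}

We prove Proposition~\ref{prop:counter}. The counting argument in Step 3 is adapted from Levy's example of a stochastic game with deterministic transitions and no stationary equilibrium \cite{Levy}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
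Let $\mathsf T$ be the shift on $\Sigma:=\{0,1\}^{\{0,1,2,\dots\}}$. Let $E$ be $\Sigma\times[0,8]$ with $(\omega,8)$ identified with $(\mathsf T\omega,0)$. The process increases the second coordinate, called the \emph{phase}, at unit speed. It is a continuous semiflow on a compact metrizable space, so it is Feller. The points of phase $1$ are called \emph{gates}.

Choose the following smooth functions.
\begin{itemize}
\item $\beta\ge0$ is supported in $(3,4)$ and has integral one.
\item $\chi_1=1$ on $[0,5]$, and $\chi_1=0$ on $[8,\infty)$.
\item $\chi_2=1$ on $[8,13]$, and $\chi_2=0$ on $[0,5]\cup[16,\infty)$.
\end{itemize}
With $c(0)=1/3$ and $c(1)=2/3$, define
\[
f(r,(\omega,s)):=\beta(s)\bigl[c(\omega_0)\chi_1(r)-\chi_2(r)\bigr].
\]
Put $B:=\|f(0)\|+\int_0^\infty\|f'(r)\|dr+1$, and fix $K>7B$. Let $\chi$ be smooth with compact support, $\chi(0)=1$, $\chi'(0)=0$ and $|\chi'|\le1/(4K)$. Define
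\[
g(r,(\omega,s)):=-K\chi(r)\operatorname{dist}(s,1+8\mathbb Z).
\]
Then Assumption~\ref{as:reward} holds and $\|g'(r)\|\le1$, so $|F_0+w|\le B$ for every rule. Suppose that $(M,V)$ is an equilibrium.

\emph{Step 1: stopping occurs at gates.} Fix a starting point $x$. The process $N$ of \eqref{N} is deterministic, so it is nonincreasing. Since $\tau$ is optimal in Theorem~\ref{thm:char}(c), $N$ is a.s.\ constant up to $\tau$. Put
\[
\pi(t):=g_0(X_t)+\int_0^t(F_0+w)(X_r)\,dr\le N_t\le V(x).
\]
We have $\pi(\tau)=V(x)$ a.s.\ on $\{\tau<\infty\}$, so a finite $\tau$ maximizes $\pi$. As $K>B$, the only local maxima of $\pi$ in $(0,\infty)$ are at gates. Hence $\tau$ is zero, a gate time, or infinite.

The value $\tau=0$ is impossible at phase $0$, where $\pi$ is initially increasing. It is also impossible at phase $2$, where $\pi(0)=-K<-7B\le\pi(7)$.

\emph{Step 2: the choice at a gate.} Let $q(\omega):=\PP_{(\omega,0)}(\tau=1)$. A self whose phase lies in $[0,2]$ meets the support of $\beta$ at delays in $(1,4)$, then in $(9,12)$, and afterwards only beyond $17$. At all these delays $f'=0$. Also $g'(\tau,X_\tau)=0$, by Step 1. Hence $F_0=w=0$ at these phases, and $V(\omega,s)$ is nonincreasing in $s\in[0,2]$.

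Stopping at a gate has reward zero. By multiplicativity,
\[
V(\omega,2)=c(\omega_0)-\bigl(1-q(\mathsf T\omega)\bigr).
\]
If $q(\omega)>0$, then $V(\omega,1)=g_0(\omega,1)=0$, so $V(\omega,2)\le0$. If $q(\omega)<1$, then $\tau>2$ with positive probability from $(\omega,0)$. In that case $N$ is constant on $[0,2]$, and $V(\omega,2)=V(\omega,1)\ge0$. Therefore
\begin{equation}\label{gate}
q(\omega)=\begin{cases}1&\text{if }q(\mathsf T\omega)<1-c(\omega_0),\\0&\text{if }q(\mathsf T\omega)>1-c(\omega_0).\end{cases}
\end{equation}

\emph{Step 3: contradiction.} Let $\nu$ be the fair coin measure on $\Sigma$. The function $q$ is universally measurable. Put $A:=\{0<q<1\}$.

If $\omega\in A$, then \eqref{gate} forces $q(\mathsf T\omega)=1-c(\omega_0)$. So $\mathsf T\omega\in A$, and $\omega_0$ is determined by $\mathsf T\omega$. Since $\omega_0$ is independent of $\mathsf T\omega$, we get $\nu(A)\le\nu(A)/2$, that is, $\nu(A)=0$.

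Thus $q\in\{0,1\}$ $\nu$-a.e., and \eqref{gate} gives $q=1-q\circ\mathsf T$ $\nu$-a.e. Then $q=q\circ\mathsf T^2$ $\nu$-a.e. As $\mathsf T^2$ is ergodic, $q$ is a.e.\ constant. The relation $q=1-q\circ\mathsf T$ forces this constant to be $1/2$, which contradicts $q\in\{0,1\}$.
\end{proof}

\end{document}
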